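# A 7/3-Approximation for Weighted Nash Social Welfare with Submodular Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-time $7/3$-approximation for weighted Nash social welfare with monotone submodular valuations given by value oracles. The best previous ratio was $3.56+\epsilon$, even for equal weights. We also lower the upper bound on the integrality gap of the configuration LP from $3.45$ to $7/3$. The analysis needs no computer assistance.

## 1. Introduction

There is a set $N$ of $n$ agents and a set $M$ of $m$ items. Agent $i$ has a monotone submodular valuation $v_i$ with $v_i(\emptyset)=0$ and a weight $w_i>0$, where $\sum_i w_i=1$. We seek disjoint bundles $A=(A_i)_{i\in N}$ maximizing
$$\mathrm{NSW}(A)=\prod_i v_i(A_i)^{w_i}.$$
Let $\mathrm{OPT}$ be the maximum.

The *configuration LP* chooses a random bundle $S_i$ for each agent, subject to $\sum_i\Pr[j\in S_i]\le1$ for every item $j$. It maximizes $\sum_i w_i\,\mathbb E\ln v_i(S_i)$. Its value $\mathrm{LP}$ is at least $\ln\mathrm{OPT}$.

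### Previous results

| Source | Equal weights | Arbitrary weights |
|---|---|---|
| Garg, Husić, Li, Végh, Vondrák [9] | $4+\epsilon$ | $O(nw_{\max})$ |
| Feng, Hu, Li, Zhang [6] | | $233+\epsilon$ |
| Bei, Feng, Hu, Li, Zhang [2] | $3.56+\epsilon$ | $3.56+\epsilon$ |
| **This paper** | $\mathbf{7/3}$ | $\mathbf{7/3}$ |

The ratio $3.56+\epsilon$ is the best one reported in the November 2026 paper [4]. Bei et al. [2] also showed that the worst-case integrality gap $e^{\mathrm{LP}}/\mathrm{OPT}$ lies between $2^{\ln2}\approx1.617$ and $3.45$. Any constant ratio below $e/(e-1)\approx1.582$ is NP-hard to achieve [10].

### Our result

**Theorem 1.** There is a randomized polynomial-time algorithm using value queries that, whenever $\mathrm{OPT}>0$, returns an allocation $A$ with
$$\mathbb E\ln \mathrm{NSW}(A)\ \ge\ \mathrm{LP}-0.847 .$$
Consequently:

1. $\mathbb E\,\mathrm{NSW}(A)\ge\frac37\mathrm{OPT}$. The best of $O(\log(1/\epsilon))$ runs has value at least $\frac37\mathrm{OPT}$ with probability at least $1-\epsilon$.
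2. The integrality gap of the configuration LP is at most $7/3$.

The running time is polynomial in $n$, $m$ and the bit length of the weights and values.

### Approach and credit

As in [6, 2], each agent receives one large item through a random matching, together with some small items. As in [7, 2], her large items form the most valuable unit of her fractional bundle. The improvement has two sources.

First, we never solve the configuration LP, a step that costs a constant factor in [6, 2]. Each run of our rounding instead produces an allocation and a linear upper bound on the objective, and we feed these bounds to online gradient ascent. The bounds combine the submodular inequalities of Nemhauser, Wolsey and Fisher [13] with the linearized logarithm used for additive valuations by Feng, Hu and Li [5].

Second, we control the correlation between an agent's large item and her small items, which [6] treats as worst-case. We draw the matching from a Gibbs distribution. Whichever large item the agent receives, her small items are then a common reference set with at most one item deleted. Maximum-entropy matchings were used in fair allocation by Asadpour and Saberi [1]. Chen et al. [4] use Gibbs matchings and a reference-set coupling for subadditive valuations.

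The facts about Gibbs matchings in Section 3 belong to the theory of negative dependence [11, 3]. We prove them directly by the classical path-switching argument. The random thinning in Section 4 is inspired by continuous greedy [15] and non-oblivious local search [8].

## 2. Linear upper bounds

Write $S+j$ and $S-j$ for $S\cup\{j\}$ and $S\setminus\{j\}$. Let $v(j\mid S)=v(S+j)-v(S)$, which is nonincreasing in $S$.

Let $\mathcal E=\{ij: v_i(j)>0\}$. By submodularity, an item $j$ with $ij\notin\mathcal E$ adds nothing to any bundle of $i$. Thus $\mathrm{OPT}>0$ exactly when $\mathcal E$ contains a matching covering $N$, and we assume this. Define
$$Q=\Big\{x\in\mathbb R_{\ge0}^{\mathcal E}:\ \sum_i x_{ij}\le1\ \ \forall j,\quad \sum_j x_{ij}\ge1\ \ \forall i\Big\}.$$

For $h>0$ let
$$\psi_h(r)=\begin{cases}\ln h-1+r/h,&0\le r\le h,\\ \ln r,& r\ge h.\end{cases}$$
This function is increasing, concave, $(1/h)$-Lipschitz and at least $\ln r$. Also
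$$\frac{\partial\psi_h(r)}{\partial\ln h}=\max\{0,\,1-r/h\}\in[0,1].\tag{1}$$

For $R\subseteq M$, define the following affine function of $x$:
$$C_i(x;h,R)=\psi_h(v_i(R))+\sum_j x_{ij}\big[\psi_h(v_i(R+j))-\psi_h(v_i(R))\big].$$

**Lemma 2.** There is $x^*\in Q$ such that $\sum_i w_iC_i(x^*;h_i,R_i)\ge\mathrm{LP}$ for all choices of $h_i>0$ and $R_i\subseteq M$.

*Proof.* Take an optimal LP solution and put $x^*_{ij}=\Pr[j\in S_i]$. Its value is finite, so $S_i$ always contains an item of positive value to $i$. Hence $x^*\in Q$.

The function $f=\psi_{h_i}\circ v_i$ is monotone and submodular, because $\psi_{h_i}$ is increasing and concave. Therefore
$$\ln v_i(S_i)\le f(S_i\cup R_i)\le f(R_i)+\sum_{j\in S_i}f(j\mid R_i).$$
Take expectations and sum with weights $w_i$. ∎

## 3. Gibbs rounding

Let $\lambda_{ij}\ge0$ be weights on $\mathcal E$. A *Gibbs matching* of a set of agents is a random matching that covers exactly those agents, with probability proportional to the product of its edge weights. We assume that some such matching has positive weight. Its *free set* is the set of unmatched items.

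A *Gibbs scheme* consists of weights $\lambda$ and numbers $q_{ij}\ge0$ on $\mathcal E$ with $\sum_iq_{ij}\le1$. It produces an allocation as follows.

1. Draw a Gibbs matching $\pi$ of $N$.
2. Independently give each item $j$ a label. The label is $i$ with probability $q_{ij}$, and $0$ with the remaining probability $q_{0j}$.
3. Let $T_i$ be the set of free items labelled $i$, and put $A_i=T_i+\pi(i)$.

The *marginals* of the scheme are $x_{ij}=\Pr[j\in A_i]$. The scheme is *sorted* if there are thresholds $\theta_i>0$ such that
$$\lambda_{ij}>0\Rightarrow v_i(j)\ge\theta_i,\qquad q_{ij}>0\Rightarrow v_i(j)\le\theta_i .$$

For a set $S$, let $S(t)$ keep each element of $S$ independently with probability $t$. Put $R_i=T_i(t)$, where $t$ is independent and uniform in $[0,1]$.

**Theorem 3 (rounding).** Consider a sorted Gibbs scheme with marginals $x$. For each agent $i$ there is a number $h\in[\theta_i,\,1.45\,v_i(M)]$ such that
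$$\mathbb E\,C_i(x;h,R_i)\le\mathbb E\ln v_i(A_i)+0.846 .$$

We first establish the properties of Gibbs matchings that the proof needs.

**Lemma 4 (exchange).** Let $F$ be the free set of a Gibbs matching of any set of agents, and suppose $\Pr[j\in F]>0$. Using additional randomness, one can choose $c\in F$ so that $F-c$ has the law of $F-j$ conditioned on $j\in F$.

*Proof.* Let $\pi$ be the matching. Let $\pi'$ be an independent Gibbs matching conditioned on leaving $j$ free.

If $j$ is free in $\pi$, put $K=\emptyset$ and $c=j$. Otherwise, let $K$ be the component of $\pi\triangle\pi'$ containing $j$. Every agent has degree $0$ or $2$ in $\pi\triangle\pi'$. So $K$ is an alternating path from $j$ to an item $c$ that is free in $\pi$.

The map $(\pi,\pi')\mapsto(\pi'\triangle K,\ \pi\triangle K)$ is an involution on pairs whose second matching leaves $j$ free. It preserves the product of the two weights. Hence $\pi\triangle K$ has the law of $\pi'$. Its free set with $j$ removed is $F-c$. ∎

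**Corollary 5.** Fix a Gibbs scheme and an agent $i$, and write $T=T_i$.

(a) For every item $j$ and every nonincreasing set function $g$,
$$\Pr[j\in T]\cdot\mathbb E\,g(T)\le\mathbb E\big[\mathbf 1_{j\in T}\,g(T-j)\big].$$

(b) One can jointly define a random set $T^+\subseteq\{j:q_{ij}>0\}$ and random items $c_k$, one for each possible value $k$ of $\pi(i)$, such that $T^k:=T^+-c_k$ has the law of $T$ conditioned on $\pi(i)=k$. The item $c_k$ need not lie in $T^+$.

*Proof.* Let $W$ be the set of items labelled $i$, so that $T=F\cap W$.

(a) Assume $\Pr[j\in T]>0$, as otherwise both sides vanish. The labels are independent. So by Lemma 4, the law of $T-j$ given $j\in T$ is that of $(F-c)\cap W$, which is a subset of $T$.

(b) Let $F^+$ be the free set of a Gibbs matching of $N-i$. Given $\pi(i)=k$, the rest of $\pi$ is a Gibbs matching of $N-i$ conditioned on leaving $k$ free. Apply Lemma 4 to the same $F^+$ for each $k$ to obtain $c_k$. Then take $T^+=F^+\cap W$, with $W$ independent of these choices. ∎

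**Lemma 6 (variance).** In any Gibbs scheme, for $T=T_i$ and any nondecreasing set function $g$,
$$\operatorname{Var}g(T)\le\mathbb E\sum_{j\in T}\big(g(T)-g(T-j)\big)^2 .$$

*Proof.* Represent an outcome as an edge set $\omega$. It contains $\pi$ and, for each free item $j$ with label $o$, an edge of weight $q_{oj}$ from $j$ to a private vertex $(j,o)$. The probability of $\omega$ is proportional to the product of its edge weights.

Take independent outcomes $\omega,\omega'$. Both cover every agent and every item exactly once. So each nontrivial component of $\omega\triangle\omega'$ is a cycle or a path between two private vertices. Such a path has even length, so exactly one of its end edges lies in $\omega$.

*Switching* a component $K$ replaces the pair by $(\omega\triangle K,\omega'\triangle K)$. This preserves both the probability of the pair and its symmetric difference. Conditioned on its orbit under switching, the pair is therefore a uniform point $\xi$ of a cube $\{\pm1\}^d$. Passing from $\xi$ to $-\xi$ exchanges $\omega$ and $\omega'$.

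Let $G(\xi)$ be the value of $g(T)$ in the first outcome, and let $\xi^K$ be $\xi$ with $K$ switched. On each orbit, the Efron–Stein inequality gives the second step of
$$\mathbb E\big(G(\xi)-G(-\xi)\big)^2\le4\operatorname{Var}G\le\sum_K\mathbb E\big(G(\xi)-G(\xi^K)\big)^2=2\sum_K\mathbb E\big(G(\xi)-G(\xi^K)\big)_+^2 .$$
Averaged over orbits, the left side is $2\operatorname{Var}g(T)$.

A switch removes at most one item from $T$, and different switches remove different items. If it removes $j$, then $g$ drops by at most $g(T)-g(T-j)$. If it removes nothing, $g$ does not drop. The lemma follows. ∎

## 4. Proof of the rounding theorem

We use the following inequality, which is proved in Section 5.

**Lemma 7.** Let $X\ge1$ be a random variable with finitely many values and mean $r$. Suppose that $\operatorname{Var}X\le D\le r-1$ and $0<P\le r+1$. Then, for $h=1.45P$,
$$\psi_h\Big(r-\frac D2\Big)+\frac{\min\{r,P\}+P/8}{h}\le\mathbb E\ln X+0.846 .$$

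Fix an agent $i$ and drop her index. Scaling $v$ and $h$ by the same factor shifts both sides of Theorem 3 equally, so assume $\theta=1$. Put
$$y_j=\Pr[\pi(i)=j],\qquad z_j=\Pr[j\in T].$$
Then $x_j=y_j+z_j$ and $\sum_jy_j=1$. Take $T^+,c_k,T^k$ from Corollary 5(b), and set
$$P=\max\{1,\ \mathbb E\,v(T^+)\},\qquad h=1.45P .$$
Since $1\le P\le v(M)$, this $h$ lies in the required range.

For each $l$ with $y_l>0$, define
$$X_l=v(T^l+l),\qquad r_l=\mathbb EX_l,\qquad D_l=\mathbb E\sum_{j\in T^l}v(j\mid T^l+l-j).$$
The variable $X_l$ has the law of $v(A_i)$ given $\pi(i)=l$. We claim that
$$X_l\ge1,\qquad \operatorname{Var}X_l\le D_l\le r_l-1,\qquad P\le r_l+1.\tag{2}$$

- Sortedness gives $X_l\ge v(l)\ge1$.
- Conditioning on $\pi(i)=l$ gives another Gibbs scheme, obtained by setting $\lambda_{ij}=0$ for $j\ne l$. Apply Lemma 6 to it with $g(S)=v(S+l)$. Each increment is at most $v(j)\le1$, so $\operatorname{Var}X_l\le D_l$.
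- By submodularity, the sum in the definition of $D_l$ is at most $v(T^l+l)-v(l)$. So $D_l\le r_l-1$.
- The set $T^+$ exceeds $T^l$ by at most one item, of value at most $1$. So $P\le r_l+1$.

Since $\sum_ly_l=1$ and $\psi_h$ is concave and $(1/h)$-Lipschitz,
$$\mathbb E\,C(x;h,R)\le\sum_ly_l\,\psi_h\big(\mathbb E\,v(R+l)\big)+\frac1h\sum_jz_j\,\mathbb E\,v(j\mid R).\tag{3}$$

We bound the two sums separately. For a fixed set $S$ and $j\in S$, let
$$a_j(S)=\int_0^1\mathbb E\,v\big(j\mid (S-j)(t)\big)\,dt$$
be the Shapley value of $j$ in $S$. Summed over $j\in S$, the integrands equal $\frac d{dt}\mathbb E\,v(S(t))$. Hence
$$\sum_{j\in S}a_j(S)=v(S).\tag{4}$$

### The small items

Apply Corollary 5(a) to the nonincreasing function $g(S)=\int_0^1\mathbb E\,v(j\mid S(t))\,dt$. This gives
$$z_j\,\mathbb E\,v(j\mid R)\le\mathbb E\big[\mathbf 1_{j\in T}\,a_j(T)\big].$$
Summing over $j$ and using (4),
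$$\sum_jz_j\,\mathbb E\,v(j\mid R)\le\mathbb E\,v(T)=\sum_ly_l\,\mathbb E\,v(T^l)\le\sum_ly_l\min\{r_l,P\}.\tag{5}$$

### The large items

Draw $k$ from the distribution $y$, independently of everything else. Then $T^k$ has the law of $T$, so we may take $R=T^k(t)$.

Fix $l$, and condition on $T^+$, on all the items $c_\bullet$, and on $k$. Let $I_l$ be the indicator that $c_l\in T^+$ and $c_k\ne c_l$. If $I_l=0$, then $T^k\subseteq T^l$. If $I_l=1$, then $T^k\subseteq T^l+c_l$. For fixed $t$, submodularity therefore gives
$$\mathbb E\,v(T^k(t)+l)\le\mathbb E\,v(T^l(t)+l)+I_l\cdot t\;\mathbb E\,v\big(c_l\mid T^l(t)\big).\tag{6}$$

Now integrate over $t\in[0,1]$. The first term on the right is concave in $t$, with derivative $\sum_{j\in T^l}v(j\mid T^l+l-j)$ at $t=1$. Its integral is thus at most $X_l$ minus half of this derivative.

In the second term, $t$ is increasing and the expected marginal value is nonincreasing. By Chebyshev's integral inequality, the integral is at most $\frac12I_l\,a_{c_l}(T^+)$, read as $0$ when $I_l=0$.

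Removing the conditioning, we get
$$\mathbb E\,v(R+l)\le r_l-\frac{D_l}2+e_l,\qquad e_l:=\tfrac12\,\mathbb E\big[I_l\,a_{c_l}(T^+)\big]\ge0.\tag{7}$$

To bound the average of $e_l$, let $p_c=\sum_{l:\,c_l=c}y_l$. Averaging over both $l$ and $k$, and using (4),
$$\sum_ly_le_l=\tfrac12\,\mathbb E\sum_{c\in T^+}p_c(1-p_c)\,a_c(T^+)\le\tfrac18\,\mathbb E\,v(T^+)\le\frac P8.\tag{8}$$

### Combining the bounds

Substitute (5), (7) and (8) into (3), using again that $\psi_h$ is increasing and $(1/h)$-Lipschitz:
$$\mathbb E\,C(x;h,R)\le\sum_ly_l\left[\psi_h\Big(r_l-\frac{D_l}2\Big)+\frac{\min\{r_l,P\}+P/8}h\right].$$
By (2) and Lemma 7, each bracket is at most $\mathbb E\ln X_l+0.846$. Since $\sum_ly_l\,\mathbb E\ln X_l=\mathbb E\ln v(A_i)$, Theorem 3 follows. ∎

## 5. Proof of Lemma 7

Put $\kappa=1.45$ and $u=r-1$, and write $D=\delta u$ with $\delta\in[0,1]$. Also put
$$s=\frac{r-1}{r+1}\in[0,1),\qquad b=\frac{r+5}{6(r+1)}=\frac12-\frac s3 .$$

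**Step 1: a lower bound on $\mathbb E\ln X$.** We show that
$$\mathbb E\ln X\ge\ln r-ub\ln(1+\delta/r).\tag{9}$$
This is trivial if $u=0$, so let $u>0$. The function
$$\varphi(a)=\frac{\ln a}{a-1}=\int_0^1\frac{dt}{1+t(a-1)}$$
is convex and decreasing on $[1,\infty)$. Apply Jensen's inequality under the measure reweighted by $(X-1)/u$. Since $\mathbb E[(X-1)X]=ru+\operatorname{Var}X$,
$$\mathbb E\ln X=\mathbb E[(X-1)\varphi(X)]\ge u\,\varphi\Big(r+\frac{\operatorname{Var}X}u\Big)\ge u\,\varphi(r+\delta).$$

Simpson's rule overestimates $\int_1^a dt/t$, because the integrand has positive fourth derivative. Thus $\ln a\le\frac{a-1}6\big(1+\frac8{a+1}+\frac1a\big)$. For $a\ge r$ this gives
$$-\varphi'(a)=\frac{\ln a-1+1/a}{(a-1)^2}\le\frac{a+5}{6a(a+1)}\le\frac ba .$$
Integrating from $r$ to $r+\delta$ and using $u\varphi(r)=\ln r$ proves (9).

**Step 2: reduction to two values of $P$.** By (9), it suffices to show that $\Gamma(P)\le0.846$, where
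$$\Gamma(P)=\psi_{\kappa P}\Big(r-\frac{\delta u}2\Big)+\frac{\min\{r,P\}}{\kappa P}+\frac1{8\kappa}-\ln r+ub\ln\Big(1+\frac\delta r\Big).$$
For $P\le r$, the function $\Gamma$ is nondecreasing by (1). For $r\le P\le r+1$, its first two terms sum to
$$\ln(\kappa P)-1+\frac{2r-\delta u/2}{\kappa P},$$
which is convex in $1/P$. So only $P=r$ and $P=r+1$ need to be checked.

**Step 3: $P=r$.** Put $\zeta=2\kappa b=1.45-\frac{29}{30}s$. Then
$$\Gamma(r)=\Big(\ln\kappa-1+\frac{17}{8\kappa}\Big)+\frac u{2.9}\Big[\zeta\ln\Big(1+\frac\delta r\Big)-\frac\delta r\Big].$$
The first term is less than $0.8371$. If $\zeta\le1$, the square bracket is nonpositive and we are done.

Otherwise, maximizing over $\delta/r\ge0$ bounds the bracket by $\zeta\ln\zeta-\zeta+1\le(\zeta-1)^2/2$. We have $u=2s/(1-s)$ and $0<\zeta-1\le0.45(1-s)$. Hence
$$u(\zeta-1)^2\le0.9\,s\Big(0.45-\frac{29}{30}s\Big)\le0.9\cdot\frac{0.45^2\cdot30}{4\cdot29}<0.0472 .$$
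Therefore $\Gamma(r)<0.8371+0.0472/5.8<0.846$.

**Step 4: $P=r+1$.** Let $\Gamma_0=\ln2.9-1+\frac9{8\kappa}<0.8406$. Using $\frac{2r}{r+1}=1+s$ and $\frac u{r+1}=s$,
$$\Gamma(r+1)-\Gamma_0=-\ln(1+s)+\frac s\kappa+s\Big[b(r+1)\ln\Big(1+\frac\delta r\Big)-\frac\delta{2.9}\Big].$$
Replace $b$ by $b'=\max\{b,1/2.9\}$, which can only increase the right side. The square bracket is then nondecreasing in $\delta\in[0,1]$, so we may take $\delta=1$.

Since $\frac1{r+1}=\frac{1-s}2$, we have
$$(r+1)\ln\Big(1+\frac1r\Big)=\sum_{d\ge0}\frac1{d+1}\Big(\frac{1-s}2\Big)^d .$$
This is convex in $s\in[0,1]$. It equals $2\ln2<1.39$ at $s=0$ and $1$ at $s=1$, so it is at most $1.39-0.39s$. Thus
$$\Gamma(r+1)-\Gamma_0\le-\ln(1+s)+\frac s{2.9}+s\,b'\,(1.39-0.39s).\tag{10}$$

*Case $b'=1/2.9$.* The last two terms of (10) sum to at most $s\,\big(0.69+0.14(1-s)\big)$. The tangent to the convex function $\varphi$ at $2$ gives
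$$\ln(1+s)=s\,\varphi(1+s)\ge s\big(\ln2+(\ln2-\tfrac12)(1-s)\big).$$
So the right side of (10) is nonpositive.

*Case $b'=b>1/2.9$.* Here $s<1/2$, so
$$\Big(\frac12-\frac s3\Big)(1.39-0.39s)\le0.695-0.658s+0.13s^2\le0.695-0.59s .$$
Using $\ln(1+s)\ge s-s^2/2$, the right side of (10) is at most $0.04s-0.09s^2<0.0045$.

In both cases $\Gamma(r+1)<0.846$. ∎

## 6. The algorithm

Divide each $v_i$ by its smallest positive singleton value. This changes $\ln\mathrm{NSW}$ and $\mathrm{LP}$ by the same constant. Now $v_i(j)\ge1$ for all $ij\in\mathcal E$, and $v_i(M)\le e^L$ for some $L$ polynomial in the input size.

We use two published results.

**Sampling (Jerrum, Sinclair and Vigoda [12]).** Take a bipartite graph with nonnegative rational edge weights and a perfect matching of positive weight. One can sample from the weight-proportional distribution on perfect matchings, within total variation distance $\eta$, in time polynomial in the input size and $1/\eta$.

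Adding $m-n$ dummy agents, joined to all items with weight $1$, turns this into a sampler for Gibbs matchings.

**Online gradient ascent (Zinkevich [16], fixed-step form).** Let $Q$ be compact and convex with diameter at most $\Delta$. Let $f_1,\dots,f_J$ be affine functions with gradient norms at most $B$. Starting from any $x^1\in Q$, let $x^{\tau+1}$ be the Euclidean projection onto $Q$ of $x^\tau+\frac{\Delta}{B\sqrt J}\nabla f_\tau$. Then for every $x^*\in Q$,
$$\frac1J\sum_\tau f_\tau(x^\tau)\ge\frac1J\sum_\tau f_\tau(x^*)-\frac{\Delta B}{\sqrt J}.\tag{11}$$
This holds for every sequence of functions, so $f_\tau$ may depend on $x^\tau$.

### Fitting a scheme to a fractional point

The next lemma is a standard maximum-entropy computation (compare [14]). We include a proof.

**Lemma 8.** Given a rational $x\in Q$ and $\eta\in(0,1)$, one can compute a sorted Gibbs scheme with all $\theta_i\ge1$ whose marginals $\tilde x$ satisfy $\|\tilde x-x\|_1\le\eta$ with probability at least $1-\eta$. The running time is polynomial in the input size and $1/\eta$.

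*Proof.* Split $x=y+z$, where $y_i$ is the first unit of mass of $x_i$ in decreasing order of $v_i(j)$. Let $\theta_i$ be the least value $v_i(j)$ with $y_{ij}>0$. Put $\sigma_j=\sum_iy_{ij}$ and $q_{ij}=z_{ij}/(1-\sigma_j)$, with $q_{ij}=0$ if $\sigma_j=1$. Then $\sum_iq_{ij}\le1$, and any positive weights on the support of $y$ give a sorted scheme.

If the Gibbs matching has edge marginals $\tilde y$, then
$$\tilde x_{ij}=\tilde y_{ij}+q_{ij}\Big(1-\sum_{i'}\tilde y_{i'j}\Big).$$
Hence $\|\tilde x-x\|_1\le2\|\tilde y-y\|_1$.

Use weights $\lambda_e=\exp(\beta_e)$ on the support of $y$. Define
$$\Phi(\beta)=\ln\sum_\pi\exp\Big(\sum_{e\in\pi}\beta_e\Big)-\langle\beta,y\rangle,$$
where $\pi$ ranges over the matchings of $N$ in that support. By integrality of the bipartite matching polytope, $y$ is a convex combination of these matchings, so $\Phi\ge0$. Also $\Phi(0)\le n\ln m$ and $\nabla\Phi=\tilde y-y$. The Hessian is the covariance matrix of the edge indicators, so its norm is at most $n$.

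Put $\gamma=\eta/(8|\mathcal E|)$ and start at $\beta=0$. By sampling, compute an estimate $\hat g$ with $\|\hat g-\nabla\Phi\|_2\le\gamma$. Stop if $\|\hat g\|_2\le3\gamma$. Otherwise replace $\beta$ by $\beta-\hat g/n$ and repeat. Each step lowers $\Phi$ by at least
$$\frac{\|\nabla\Phi\|_2^2-\|\hat g-\nabla\Phi\|_2^2}{2n}\ge\frac{3\gamma^2}{2n}.$$
So there are at most $n^2(\ln m)/\gamma^2$ steps, and we impose this as a cap in case an estimate fails. At the stop, $\|\tilde y-y\|_1\le4\gamma|\mathcal E|=\eta/2$.

By Hoeffding's inequality, polynomially many samples make all the estimates accurate with probability at least $1-\eta$. The vector $\beta$ stays polynomially bounded. The sampler can therefore use rational approximations to $\exp(\beta_e)$ of polynomial length, at a negligible cost in total variation distance. ∎

### The main loop

Let $B=(m+1)(L+2)$ and $\Delta=\sqrt{nm}$. Let $\eta$ be a sufficiently small constant multiple of $1/B$. Let $H$ be the set of powers of $1+\eta$ in $[1,2e^L]$, and choose $J=O(\Delta^2B^2)$ so that $\Delta B/\sqrt J\le0.0003$.

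Start from any $x^1\in Q$. For $\tau=1,\dots,J$:

1. Fit a sorted Gibbs scheme to $x^\tau$ by Lemma 8.
2. Sample an allocation $A^\tau$ and the thinned sets $R_i^\tau$ from this scheme, within total variation distance $\eta$. If the sampler fails, use a fixed matching of $N$ in $\mathcal E$.
3. For each $i$, choose $h_i^\tau\in H$ to minimize $C_i(x^\tau;h,R^\tau_i)$.
4. Take a projected gradient step for $f_\tau(x)=\sum_iw_i\,C_i(x;h_i^\tau,R_i^\tau)$.

Return the best allocation $A$ among $A^1,\dots,A^J$. Leftover items may be assigned arbitrarily.

### Proof of Theorem 1

For $h\in[1,2e^L]$ and $r\in[0,e^L]$, we have $-1\le\psi_h(r)\le L+1$. So the coefficients of $C_i$ lie in $[0,L+2]$, we have $|C_i|\le B$ on $Q$, and $\|\nabla f_\tau\|_2\le B$. Also $0\le\ln v_i(A_i^\tau)\le L$.

Fix a round and condition on the past. Theorem 3 applies to the fitted scheme and gives each agent a number $h\in[1,1.45e^L]$. Four approximations separate that statement from the actual round:

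- Rounding $h$ up to an element of $H$ changes $C_i$ by at most $(m+1)\eta$, by (1). The choice in step 3 is at least as good as this element.
- Replacing the marginals of the scheme by $x^\tau$ changes $C_i$ by at most $(L+2)\eta$.
- The fitting fails with probability at most $\eta$.
- The sample is within total variation distance $\eta$ of the exact distribution.

Each costs $O(B\eta)$ in expectation. By the choice of $\eta$,
$$\mathbb E f_\tau(x^\tau)\le\mathbb E\ln\mathrm{NSW}(A^\tau)+0.8463 .$$

For the point $x^*$ of Lemma 2, we always have $f_\tau(x^*)\ge\mathrm{LP}$. So (11) gives
$$\mathbb E\ln\mathrm{NSW}(A)\ \ge\ \frac1J\sum_\tau\mathbb E\ln\mathrm{NSW}(A^\tau)\ \ge\ \mathrm{LP}-0.8466 .$$

All parameters are polynomial, and each projection is a convex quadratic program. We compute logarithms, and the points to be projected, to polynomially many bits. This keeps the bit lengths polynomial and adds less than $0.0004$ to the error. Hence $\mathbb E\ln\mathrm{NSW}(A)\ge\mathrm{LP}-0.847$.

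Finally, $\ln(7/3)>0.8472$. The bound on $\mathbb E\,\mathrm{NSW}(A)$ follows from Jensen's inequality, and the integrality gap follows from $\mathrm{NSW}(A)\le\mathrm{OPT}$. The variable $\ln(\mathrm{OPT}/\mathrm{NSW}(A))$ is nonnegative and has mean at most $0.847$. By Markov's inequality, one run is a $7/3$-approximation with probability at least $1-0.847/0.8472$. This is a positive constant, so $O(\log(1/\epsilon))$ independent runs suffice. ∎

The best polynomial-time ratio now lies between $e/(e-1)$ and $7/3$, and the integrality gap lies between $2^{\ln 2}$ and $7/3$. Closing either interval remains open.

## References

1. A. Asadpour, A. Saberi. An approximation algorithm for max-min fair allocation of indivisible goods. *SIAM J. Comput.*, 2010.
2. X. Bei, Y. Feng, Y. Hu, S. Li, R. Zhang. Nash social welfare with submodular valuations: approximation algorithms and integrality gaps. arXiv:2504.09669.
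3. J. Borcea, P. Brändén, T. Liggett. Negative dependence and the geometry of polynomials. *J. Amer. Math. Soc.*, 2009.
4. Y. Chen, Y. Feng, W. Hu, S. Li, R. Zhang. Santa Claus and weighted Nash social welfare with subadditive valuations. arXiv:2611.05229.
5. Y. Feng, W. Hu, S. Li. New convex programming technique for Nash social welfare and scheduling. ICALP 2026; arXiv:2604.24120.
6. Y. Feng, Y. Hu, S. Li, R. Zhang. Constant approximation for weighted Nash social welfare with submodular valuations. STOC 2025; arXiv:2411.02942.
7. Y. Feng, S. Li. A note on approximating weighted Nash social welfare with additive valuations. *TheoretiCS*, 2025.
8. Y. Filmus, J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. *SIAM J. Comput.*, 2014.
9. J. Garg, E. Husić, W. Li, L. Végh, J. Vondrák. Approximating Nash social welfare by matching and local search. STOC 2023.
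10. J. Garg, P. Kulkarni, R. Kulkarni. Approximating Nash social welfare under submodular valuations through (un)matchings. *ACM Trans. Algorithms*, 2023.
11. O. Heilmann, E. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.*, 1972.
12. M. Jerrum, A. Sinclair, E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. *J. ACM*, 2004.
13. G. Nemhauser, L. Wolsey, M. Fisher. An analysis of approximations for maximizing submodular set functions I. *Math. Programming*, 1978.
14. M. Singh, N. Vishnoi. Entropy, optimization and counting. STOC 2014.
15. J. Vondrák. Optimal approximation for the submodular welfare problem in the value oracle model. STOC 2008.
16. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
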